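# Large Deviations of Extreme Eigenvalues of Random Matrices with Prescribed Zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the left tail of the largest eigenvalue of an $N\times N$ real, complex or quaternion Gaussian matrix ($\beta=1,2,4$) supported on a fixed graph of degree $d$. For every regular graph of large degree, the probability that all eigenvalues are positive is $\exp[-\beta Nd\,(\Phi+o(1))]$ with $(\ln 3)/4\le\Phi\le(\ln 5)/4$. Both constants are sharp. More generally, we prove at finite $N$ that the Dean–Majumdar large deviation function bounds the left tail for every such graph. For quasirandom graphs of any density $p$, and for graphs with few four-cycles, we find the large deviation function and the conditioned density of states in closed form. The Dean–Majumdar formulas are the case $p=1$.

---

The eigenvalues of a large Gaussian Hermitian matrix, suitably normalized, fill the interval $[-2,2]$ with Wigner's semicircular density [1]. The largest one fluctuates around $2$ on the scale $N^{-2/3}$ according to the Tracy–Widom law [2]. Dean and Majumdar [3] computed the much smaller probability that it lies below a fixed $t<2$. This probability is $\exp[-\beta N^2\Phi_1(t)+o(N^2)]$ with an explicit function $\Phi_1$, and $\Phi_1(0)=(\ln 3)/4$ is the exponent for definiteness. The underlying large deviation principle is due to Ben Arous and Guionnet [4]. The result has since been expanded to all orders in $1/N$ [5], interpreted as a third-order phase transition [6], and placed in a general theory for $\beta$-ensembles [7]. All of this work uses rotational invariance, which turns the eigenvalues into a Coulomb gas.

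Without invariance, the *right* tail is understood for sub-Gaussian Wigner matrices [8] and for matrices with a variance profile [9]. Much less is known on the left. Guionnet [10] gave a variational upper bound for deviations of the spectral measure of Gaussian band matrices. Augeri [11] showed that the spectral measure of a sparse Wigner matrix with bounded entries deviates through changes of its variance profile. Ganguly and Nam [12] obtained both tails at bounded mean degree, where the edge of the spectrum is localized. In [11,12] the positions of the zeros are averaged over.

What happens to the result of [3] when the zeros are fixed in advance? This is the case for the Hessian of a landscape in which only certain pairs of fields interact. It is also the case for priors on sparse precision matrices in statistics, where the threshold for positivity was recently located [13]. We answer the question by sharp bounds for all regular patterns and by an exact solution for two broad classes. We know of no earlier derivation of either beyond the invariant case.

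We first state the results. Consider a graph on $N$ vertices with adjacency matrix $A$, neighborhoods $S_v$ and degrees $d_v$. Let $M$ be Hermitian over $\mathbb R$, $\mathbb C$ or $\mathbb H$, with $M_{vw}=0$ unless $v=w$ or $w\in S_v$, and with density proportional to $\exp[-\frac{\beta d}{4}\operatorname{tr}M^2]$. Here $\operatorname{tr}$ is the real part of the trace. The entries are independent, with $\mathbb E|M_{vw}|^2=1/d$ on edges and $\mathbb EM_{vv}^2=2/(\beta d)$. Put
$$Q(t)=\operatorname{Prob}[\lambda_{\max}(M)\le t].$$
By symmetry, $Q(0)$ is the probability that $M$ is positive definite. A sequence of graphs is *almost regular* if $d\to\infty$ and $\max_v|d_v/d-1|\to0$.

For $p\in[0,1]$ and $\theta>0$, define $k\in(0,1]$, $r>0$ and $u=u_p(\theta)$ by
$$(1-k)^2=p\theta r,\qquad u=(1+k)r,\qquad \theta u+(1+k-k^2)r^2=1. \tag{1}$$
Given $t<2$, choose $\theta$ so that $u_p(\theta)-\theta=t$. Both solutions are unique, as shown below. Set
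$$\Phi_p(t)=-\frac{\theta t}{4}-\frac14\ln(1-\theta u)+\frac{J(k)}{4p},\qquad J(k)=\ln(1+k-k^2)+\frac{(1-k)(1-3k)}2. \tag{2}$$
For $p=0$ we have $k=1$, and the last term is omitted. Explicitly,
$$\Phi_0(t)=\frac{\theta^2+r^2-1-2\ln r}{4},\qquad r=\frac{t+\sqrt{t^2+5}}5,\qquad\theta=2r-t. \tag{3}$$

**Theorem 1.** *Let $t<2$. For every $d$-regular graph with $d\ge1$,*
$$Q(t)\le[4d(3-t)]^{\beta N}\exp[-\beta Nd\,\Phi_1(t)]. \tag{4}$$
*Along every almost regular sequence,*
$$Q(t)\ge\exp[-\beta Nd\,(\Phi_0(t)+o(1))]. \tag{5}$$

**Theorem 2.** *Let $t<2$, and consider an almost regular sequence such that either*

*(a) $\|A-p\mathbf 1\mathbf 1^T\|=o(N)$ for some $p\in(0,1]$, or*

*(b) $\operatorname{tr}A^4=o(Nd^3)$, in which case put $p=0$.*

*Then*
$$Q(t)=\exp[-\beta Nd\,(\Phi_p(t)+o(1))]. \tag{6}$$
*Conditionally on $\lambda_{\max}\le t$, the empirical distribution of the distances $y=t-\lambda_i$ converges weakly in probability to the density*
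$$f(y)=\frac{ky+(1-k)r}{2\pi r^2}\sqrt{\frac{4r-y}{y}},\qquad0<y<4r. \tag{7}$$

Condition (a) is quasirandomness [14]. It holds for complete graphs, Paley graphs and typical Erdős–Rényi graphs of density $p$. Condition (b) holds for hypercubes, graphs without four-cycles, and typical Erdős–Rényi graphs with $\ln N\ll d\ll N$. Both rate functions in Theorem 1 are therefore attained.

At $t=0$, Eqs. (1) and (2) become
$$\Phi_p(0)=\frac14\ln\frac{2+3k}{1+k-k^2}+\frac{J(k)}{4p},\qquad p=\frac{(1-k)^2(2+3k)}{1+k}. \tag{8}$$
As $k$ runs from $1/3$ to $1$, this exponent passes continuously from $(\ln3)/4$ to $(\ln5)/4$. Every value allowed by Theorem 1 thus occurs.

We will need some elementary properties of (1). For $p>0$, eliminating $r$ gives
$$\frac{(1-k)^2(1+k)}p+\frac{(1-k)^4(1+k-k^2)}{p^2\theta^2}=1.$$
On $0\le k\le1$ the left side decreases strictly from a value above $1$ to $0$. So $k$ is unique and decreases with $\theta$, while $q=\theta u=(1-k)^2(1+k)/p$ increases. Differentiating $u^2=(1-q)(1+k)^2/(1+k-k^2)$ and $J$, we find
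$$\frac{2\,du}u=-\frac{dq}{1-q}+\frac{(1+3k)\,dk}{(1+k)(1+k-k^2)},\qquad J'(k)=-\frac{(1-k)^2(1+3k)}{1+k-k^2}.$$
Hence $u_p$ decreases from $u_p(0^+)=2$, and $t$ determines $\theta$ uniquely. These relations also give $2u\,d\theta=d[q-\ln(1-q)+J/p]$, that is,
$$\Phi_p(t)=\frac12\int_0^\theta u_p(\theta')\,d\theta'-\frac{\theta t}2-\frac{\theta^2}4. \tag{9}$$
The same conclusions hold for $p=0$, where $u_0=2(\sqrt{1+\theta^2}-\theta)$.

Since no Coulomb gas is available, we begin with a restricted partition function for the entries. Let $Y$ have the off-diagonal law of $M$ and independent exponential diagonal entries of rate $\beta d\theta/2$. Let $Z(\theta)=\operatorname{Prob}[Y>0]$, and let $\mu_\theta$ be the law of $Y$ conditioned on $Y>0$. Comparing the densities of $t-M$ and $Y$ gives, for every $\theta>0$,
$$Q(t)=\frac{e^{\beta Nd(\theta t/2+\theta^2/4)}}{(\pi\beta d\theta^2)^{N/2}}\;Z(\theta)\;\mathbb Ee^{-V},\qquad V=\frac{\beta d}4\sum_v(Y_{vv}-t-\theta)^2. \tag{10}$$
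Until further notice, expectations refer to $\mu_\theta$.

The advantage of $\mu_\theta$ is that its columns are conditionally Gaussian, as in H. Wang's Gibbs sampler for graphical models [15]. Let $Y^{(v)}$ be the minor without $v$, and let $x_v$ be column $v$ without its diagonal entry. Let $P_v$ project onto the coordinates in $S_v$, and let $K_v$ be the $S_v\times S_v$ block of $(Y^{(v)})^{-1}$. Matrices on subsets of the vertices are extended by zero.

Now $Y>0$ if and only if $Y^{(v)}>0$ and $\sigma_v=Y_{vv}-x_v^*K_vx_v>0$. Change variables from $Y_{vv}$ to $\sigma_v$. Given $Y^{(v)}$, the variable $\sigma_v$ is exponential with mean $2/(\beta d\theta)$, and $x_v$ is an independent centered Gaussian vector with
$$\mathbb E[x_vx_v^*\mid Y^{(v)}]=C_v/d,\qquad C_v=(1+\theta K_v)^{-1}. \tag{11}$$
The conditional mean of $x_v^*K_vx_v$ is
$$\varphi_v=\frac{\operatorname{tr}C_vK_v}{d}=\frac{d_v-\operatorname{tr}C_v}{\theta d}\in\Big[0,\frac{d_v}{\theta d}\Big], \tag{12}$$
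and its conditional variance is at most $2d_v/(\theta d)^2$. Differentiating $Z$ gives
$$\frac{d\ln Z}{d\theta}=\frac N\theta-\frac{\beta d}2\,\mathbb E\operatorname{tr}Y=-\frac{\beta d}2\sum_v\mathbb E\varphi_v,\qquad Z(0^+)=1. \tag{13}$$

We estimate $\varphi_v$ through resolvents. For a diagonal matrix $D\ge\eta>0$, put $T=(Y+D)^{-1}$, and let $T^{(v)}$ be the inverse of the corresponding minor. Schur's formula reads
$$T=T^{(v)}+T_{vv}\,zz^*,\qquad z=e_v-T^{(v)}x_v,\qquad \frac1{T_{vv}}=D_{vv}+Y_{vv}-x_v^*T^{(v)}x_v. \tag{14}$$
Thus $T-T^{(v)}$ is nonnegative, of rank one, and of norm at most $1/\eta$.

Take $R=(Y+\eta)^{-1}$, and let $B$ be the $S_v\times S_v$ block of $R^{(v)}$. Since $R^{(v)}\le(Y^{(v)}+\eta P_v)^{-1}$, we have $B\le(K_v^{-1}+\eta)^{-1}$. Take the trace against the positive matrix $C_v(1+\eta K_v)$ and use $\theta C_vK_v=1-C_v$. With $\kappa=1-\theta/\eta$, the result is
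$$\operatorname{tr}B\le\kappa\operatorname{tr}C_vB+(1-\kappa)\,d\varphi_v.$$
By (11) and (14),
$$\operatorname{tr}B\ge\sum_{w\in S_v}R_{ww}-\frac1\eta,\qquad \mathbb E[R_{vv}^{-1}\mid Y^{(v)}]=\eta+\frac2{\beta d\theta}+\varphi_v-\frac{\operatorname{tr}C_vB}d.$$
Together these give our basic inequality, valid on any graph and for any $\eta>0$:
$$\frac1d\sum_{w\in S_v}R_{ww}+\kappa\,\mathbb E[R_{vv}^{-1}\mid Y^{(v)}]\le\varphi_v+\kappa\eta+\frac{2\kappa/\beta+1-\kappa}{d\theta}. \tag{15}$$

We can now prove (4). For $p=1$, Eq. (1) is solved by $r=\sqrt k$ and $\theta=(1-k)^2/\sqrt k$. Choose $\eta=\theta/(1-k)$, so that $\kappa=k$. Average (15) over $v$ and $Y$, using regularity and $R_{vv}+k/R_{vv}\ge2\sqrt k$:
$$\frac1N\sum_v\mathbb E\varphi_v\ge2\sqrt k-\frac{k\theta}{1-k}-\frac2{d\theta}=u_1(\theta)-\frac2{d\theta}.$$
The left side is nonnegative and $u_1\le2$, so the error may be replaced by $\min\{2,2/(d\theta)\}$. For $d\theta\ge1$, integrating (13) yields
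$$\ln Z(\theta)\le-\frac{\beta Nd}2\int_0^\theta u_1+\beta N(1+\ln d\theta).$$
Choose $\theta$ with $u_1(\theta)-\theta=t$, and use (9), (10) and $V\ge0$. We obtain (4) with the prefactor $(ed\theta)^{\beta N}(d\theta^2)^{-N/2}$. This is at most $[ed(3-t)]^{\beta N}$ because $\theta\le2-t$. If $d\theta<1$, then (9) gives $d\Phi_1\le d(\theta+\theta^2/4)\le5/4<\ln4$, and (4) is trivial.

We turn to the exact solution for quasirandom graphs. Fix $\theta$, and let $v$ be a uniform random vertex independent of $Y$. We write $\approx$ for equality up to an error tending to zero in $L^1$. For the moment $u$ denotes $\operatorname{tr}Y/N$, and $g=g(\eta)=\operatorname{tr}R/N$.

By (11), a quadratic form in $x_v$ whose matrix is bounded and depends only on $Y^{(v)}$ has conditional variance $O(1/d)$. Also $Y_{vv}-\varphi_v\to0$ in $L^2$. Hence $R_{vv}^{-1}\approx\mathbb E[R_{vv}^{-1}\mid Y^{(v)}]$. Condition (a) gives $d^{-1}\sum_{w\in S_v}R_{ww}\approx g$.

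For $\eta=\epsilon<\theta$, Eq. (15) therefore implies $g\le\theta/(\epsilon R_{vv})+1/\theta+o(1)$. Multiplying by $R_{vv}$ and averaging over $v$ gives $g^2\le\theta/\epsilon+g/\theta+o(1)$. Thus
$$\epsilon\,g(\epsilon)\le\sqrt{\theta\epsilon}+\epsilon/\theta+o(1), \tag{16}$$
so no atom forms at the wall.

This allows us to regularize $C_v$. For $\xi\in\{0,1\}^N$ define
$$P_\xi=\operatorname{diag}\xi,\qquad H_\xi=(Y+\epsilon+\theta P_\xi)^{-1},\qquad C(\xi)=P_\xi-\theta P_\xi H_\xi P_\xi=P_\xi H_\xi(Y+\epsilon).$$
With $X=Y^{(v)}+\theta P_v$ we have $C_v=P_v-\theta P_vX^{-1}P_v$. Since $\theta P_v\le X$, replacing $X$ by $X+\epsilon$ adds a nonnegative matrix of trace at most $\epsilon\operatorname{tr}(X+\epsilon)^{-1}\le N\epsilon g(\epsilon)$. By (14), restoring the vertex $v$ is a bounded change of rank one. If $\xi^v$ is row $v$ of $A$, we get in trace norm
$$N^{-1}\|C(\xi^v)-C_v\|_1\le O(\sqrt\epsilon)+o(1). \tag{17}$$
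Here and below, $N\to\infty$ before $\epsilon\to0$.

The main step is to show that almost all vertices see the same environment. Let $W$ be the identity or a product of at most two matrices $(Y+D)^{-1}$. Each $D$ is deterministic and diagonal, with entries in a fixed compact subset of $(0,\infty)$. We claim that, uniformly in these $D$,
$$\frac{\operatorname{tr}C_vW}d\approx\frac1N\sum_w\frac{\operatorname{tr}C_wW}d. \tag{18}$$
Put $F(\xi)=\operatorname{tr}[C(\xi)W]/N$, and let $\zeta$ have independent Bernoulli($p$) entries, independent of $Y$. By (17), it suffices to prove $F(\xi^v)\approx\mathbb E_\zeta F(\zeta)$ for each fixed $\epsilon$.

Following Lindeberg, we replace the coordinates one at a time. Let $\Delta_i(\xi)/N$ be the change of $F$ when $\xi_i$ goes from $0$ to $1$. This changes $C(\xi)$ by a matrix of bounded rank and norm, so $\Delta_i$ is bounded. With $\xi^{v,i}=(\zeta_1,\dots,\zeta_{i-1},A_{vi},\dots,A_{vN})$,
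$$F(\xi^v)-\mathbb E_\zeta F(\zeta)=\frac1N\sum_i(A_{vi}-p)\,\mathbb E_\zeta\Delta_i(\xi^{v,i}). \tag{19}$$

To evaluate $\Delta_i$, apply (14) at the vertex $i$ to each resolvent in $F$, and separate $\xi_ie_ie_i^*$ from $P_\xi$. The terms with no rank-one factor do not depend on $\xi_i$. The others are polynomials in $\xi_i$, the $(i,i)$ resolvent entries, and finitely many forms $x_i^*W_j^{(i)}(\xi)x_i$. Here $W_j(\xi)$ is a product of $P_\xi$, $H_\xi$ and the factors of $W$, and the superscript means that each factor is built from the minor without $i$.

By the last formula in (14), whose right side is bounded away from zero, $\Delta_i$ is then a fixed continuous function $\Psi$ of $Y_{ii}$, the entries $D_{ii}$, and the real components of these forms. We replace each argument by its conditional mean given $Y^{(i)}$. We also replace $W_j^{(i)}$ by $W_j$, which changes that mean by $O(1/N)$. Uniformly in $i$ and $\xi$,
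$$\Delta_i(\xi)\approx\Psi\big(\omega_i,\langle a_i,c_1(\xi)\rangle,\dots,\langle a_i,c_n(\xi)\rangle\big). \tag{20}$$
In this formula $\omega_i$ lists $\varphi_i$ and the $D_{ii}$. The matrix $a_i$ is $N$ times the conditional covariance of $x_i$, viewed as a real vector. The $c_j(\xi)$ are the matrices of the real components of the forms, and $\langle a,c\rangle=\operatorname{tr}(a^Tc)/N$. All these objects are bounded, the matrices in operator norm.

Multiply (19) by the sign of its left side, average over $v$, and insert (20). Divide the range of $i$ into $L$ nearly equal intervals, and freeze $\xi^{v,i}$ at the start of each. This alters $c_j$ by a bounded matrix of rank $O(N/L)$, so it alters the arguments of $\Psi$ by $O(1/L)$. Next approximate $\Psi$ uniformly by a polynomial on the compact range of its arguments.

Fix $Y$ and $\zeta$. A product of scalar products is a scalar product of tensor products. On each interval, every monomial, including the sign, therefore has the form $\langle\alpha_i,\alpha'_v\rangle$ with vectors of bounded length. By (a),
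$$\frac1{N^2}\Big|\sum_{v,i}(A_{vi}-p)\langle\alpha_i,\alpha'_v\rangle\Big|=O\Big(\frac{\|A-p\mathbf 1\mathbf 1^T\|}N\Big)\to0.$$
Letting $L\to\infty$ and the approximation error tend to zero proves (18).

The equations now close. Taking $W=1$ and $W=R$ in (18), and using (12) and (14), we obtain
$$Y_{vv}\approx\varphi_v\approx u,\qquad\frac{\operatorname{tr}C_v}d\approx1-\theta u,\qquad R_{vv}\approx g,\qquad\tau:=\frac{\operatorname{tr}C_vR}d\approx\eta+u-\frac1g. \tag{21}$$
Write $P=P_v$ and $H=H_{\xi^v}$, and let $i$ be another independent uniform vertex. By (14),
$$(HR)_{ii}=H_{ii}\,(1+x_i^*H^{(i)}R^{(i)}x_i)\,R_{ii}.$$
Applying (18) at $i$ with $W=HR$ shows that $\operatorname{Re}(HR)_{ii}\approx cH_{ii}$, where $c$ is bounded and does not depend on $i$. Consequently
$$N^{-1}\operatorname{tr}[(\theta P-b)HR]\approx0,\qquad b=\theta\,\frac{\operatorname{tr}PH}{\operatorname{tr}H}\in[0,\theta]. \tag{22}$$
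This is a subordination relation of the kind familiar in free probability [16]. Note that $b$ does not depend on $\eta$.

Put $h=\operatorname{tr}H/N$, $\ell=\operatorname{tr}(HR)/N$ and $\eta'=\eta-\epsilon$. Use (22) in the identities $(Y+\epsilon+\theta P)HR=R$ and $C(\xi^v)R=PH(1-\eta'R)$. Together with (17), this gives
$$g\approx h-(\eta'-b)\ell,\qquad p\theta\tau\approx b(h-\eta'\ell)+O(\sqrt\epsilon).$$
Moreover $bh=(d_v-\operatorname{tr}C(\xi^v))/N$, so
$$bh\approx p\theta u+O(\sqrt\epsilon),\qquad h\le g(\epsilon). \tag{23}$$
Eliminating $\ell$ and $h$, we find
$$(\eta'-b)\,p\theta\tau\approx b(\eta'g-p\theta u)+O(\sqrt\epsilon). \tag{24}$$
Finally, $0\le1-\eta R\le Y/\eta$ implies
$$0\le d^{-1}\operatorname{tr}C_v-\eta\tau\le Nu/(d\eta). \tag{25}$$

We claim that $u\to u_p(\theta)$ and that the spectral measure of $Y$ tends to (7), both in probability. If not, we can select realizations $(Y,v)$ along a subsequence that stay away from this limit, and for which the errors in (21), (23) and (24) vanish for all rational $\eta$ and small rational $\epsilon$. Since $u$ stays bounded, the spectral measures are tight. Pass to a further subsequence on which they converge, together with $u$ and each $b=b(\epsilon)$. Then let $\epsilon\to0$ along a sequence on which $b$ converges.

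With $s=b/(p\theta)$, Eq. (24) becomes $(\eta-b)\tau=s\eta g-bu$, where $g$ is now the Stieltjes transform of a probability measure on $[0,\infty)$. Substitute $\tau$ from (21), and separately let $\eta\to\infty$ in (25). The results are
$$sg^2-(\eta+u-b)g+1-\frac b\eta=0\quad(\eta>0),\qquad s-bu=1-\theta u. \tag{26}$$
If $b=0$, then $\theta u=1$ and $g=1/(\eta+u)\le\theta$. But then (23) forces $u=0$, a contradiction. So $b,s>0$.

The function $U(\eta)=2sg-(\eta+u-b)$ satisfies
$$U^2=(\eta+u-b)^2-4s+4sb/\eta.$$
It tends to $-\infty$ as $\eta\to\infty$. Since $g>0$, it tends to $+\infty$ as $\eta\to0$. It therefore vanishes at some $\eta_0>0$, where $U^2$ and its derivative both vanish.

Define $r=sg(\eta_0)$ and $k=1-b/\eta_0=r^2/s\in(0,1)$. The two conditions at $\eta_0$ give
$$\eta_0=\frac{r(1-k)}k,\qquad b=\frac{r(1-k)^2}k,\qquad u=(1+k)r.$$
The relations $b=p\theta s$ and $s-bu=1-\theta u$ are now exactly (1). Furthermore $U=(\eta_0-\eta)\sqrt{1+4r/\eta}$, and Stieltjes inversion gives (7). This contradicts the choice of realizations and proves the claim.

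It remains to integrate (13). By (12), bounded convergence applies on every interval $[\theta_0,\theta]$ with $\theta_0>0$. The off-diagonal part of $M$ is a conditional expectation of a full Gaussian matrix whose mean norm is $O(\sqrt{N/d})$. Its norm is thus below a constant $c_p$ with probability at least $1/2$. Requiring all diagonal entries to exceed $c_p$ gives $Z(\theta_0)\ge\frac12e^{-c_p\beta Nd\theta_0/2}$. Letting $\theta_0\to0$, we conclude that
$$-\frac{\ln Z(\theta)}{\beta Nd}\to\frac12\int_0^\theta u_p.$$
When $u_p(\theta)=t+\theta$, the $L^2$ convergence of $Y_{vv}$ gives $\mathbb EV=o(Nd)$. Since $e^{-\mathbb EV}\le\mathbb Ee^{-V}\le1$, Eqs. (9) and (10) prove (6) in case (a).

To transfer the density of states, let $\pi$ be the law of $t-M$ conditioned to be positive. Then $d\pi/d\mu_\theta\propto e^{-V}$, so the relative entropy obeys $\mathrm{KL}(\mu_\theta|\pi)\le\mathbb EV=o(Nd)$. We use the transportation inequality [17]: a measure $\pi$ with a $\lambda$-strongly convex potential on a convex set can be coupled to any $\mu$ with mean square distance at most $2\,\mathrm{KL}(\mu|\pi)/\lambda$. Here $\lambda=\beta d/2$ in the Hilbert–Schmidt norm, so the mean square distance is $o(N)$. By the Hoffman–Wielandt inequality the two spectral measures have the same limit. This completes case (a).

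We next prove (5) with a trial ensemble. Fix $\delta>0$ and put $\alpha=\beta d\delta/2$. Let $Y$ have the law $\mu_\delta$ reweighted by $(\det Y)^\alpha$, where $\det Y$ is the product of the $N$ eigenvalues. Since $\det Y=\sigma_v\det Y^{(v)}$, Eq. (11) still holds with $\theta=\delta$, but $\sigma_v$ now has density proportional to $\sigma^\alpha e^{-\alpha\sigma}$. Thus $\mathbb E\sigma_v^{-1}=1$, and $\sigma_v^{\pm1}\to1$ in $L^2$.

Schur's formula gives $(K_v)_{ww}\le(Y^{-1})_{ww}=1/\sigma_w$. Using $\varphi_v\le\operatorname{tr}K_v/d$ and the variance bound after (12), we find uniformly in $v$ that
$$\mathbb E\operatorname{tr}K_v\le d_v,\qquad1-\delta\le\frac d{d_v}\,\mathbb E|x_v|^2\le1,\qquad\mathbb E(Y_{vv}-2)_+^2\to0. \tag{27}$$

Relative entropy with respect to a product measure is at most the sum of the mean conditional relative entropies of any blocks covering the coordinates, each given its complement. Further conditioning can only increase these terms. Take the columns $x_v$ as blocks and condition on $Y^{(v)}$. The off-diagonal part of $Y$ then has entropy relative to that of $M$ at most
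$$\frac\beta2\sum_v\mathbb E\ln\det(1+\delta K_v)\le\frac{\beta\delta}2\sum_vd_v.$$
Now multiply it by $-r$, with $r$ and $\theta$ as in (3). By (27), its relative entropy becomes
$$\mathcal E=\frac{\beta Nd}4\,[\,r^2-1-2\ln r+O(\delta)+o(1)\,].$$

If $M$ has this off-diagonal part and $M_{vv}\le t-rY_{vv}$ for every $v$, then $t-M\ge rY>0$. A change of measure and Jensen's inequality give
$$\ln Q(t)\ge-\mathcal E+\sum_v\mathbb E\ln\operatorname{Prob}[M_{vv}\le t-rY_{vv}\mid Y].$$
A standard Gaussian lies below $-y$ with probability at least $\exp[-(y_++1)^2/2-1]$. Since $rY_{vv}-t\le\theta+r(Y_{vv}-2)_+$, the sum is at least $-\beta Nd(\theta^2+o(1))/4$. Letting $\delta\to0$ proves (5).

For graphs with few four-cycles this strategy is optimal. Let $Y=t-M$ have the conditioned law $\pi$. The Brascamp–Lieb inequality [18] implies that a Gaussian restricted to a convex set retains the Gaussian Poincaré inequality. Hence $\operatorname{Var}|x_v|\le1/d$. Given all other entries, $x_v$ is a Gaussian restricted to a symmetric convex set. So it is centered, its covariance is at most $1/d$, and $\mathbb E|Y_{vw}|^4=O(d^{-2})$.

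By (14), $\mathbb E|R_{ij}|^2\le1/(\eta^4d)$ for $i\ne j$. Also $\sum_{i,j}|R_{ij}|^2\le N/\eta^2$. The Cauchy–Schwarz inequality and condition (b) give
$$\sum_v\sum_{i\ne j\in S_v}\mathbb E|R_{ij}|^2=\sum_{i\ne j}(A^2)_{ij}\,\mathbb E|R_{ij}|^2\le\Big(\frac{N\operatorname{tr}A^4}{\eta^6d}\Big)^{1/2}=o(Nd).$$
By (14), the left side remains $o(Nd)$ with $R^{(v)}$ in place of $R$.

Let $B'$ be the off-diagonal part of the block $B$ of $R^{(v)}$. Its contribution to $\mathbb E\,x_v^*R^{(v)}x_v$ is at most $\sqrt{d_v}\,\mathbb E\|B'\|_{\rm HS}/d$ in absolute value, which is $o(1)$ on average over $v$. In the diagonal part, replacing $R^{(v)}$ by $R$ costs at most $\eta^{-1}\mathbb E\max_{w\in S_v}|Y_{vw}|^2=O(d^{-1/2})$. Summing the last formula of (14) over $v$ therefore yields
$$\eta+\frac{\mathbb E\operatorname{tr}Y}N=\frac1N\sum_v\mathbb E\big[R_{vv}^{-1}+|x_v|^2R_{vv}\big]+o(1)\ge\frac2N\sum_v\mathbb E|x_v|+o(1).$$
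Put $m_v=\mathbb EM_{vv}$ and $\rho_v^2=(d/d_v)\,\mathbb E|x_v|^2\le1$. Since $\eta>0$ is arbitrary,
$$\frac1N\sum_v(m_v+2\rho_v)\le t+o(1). \tag{28}$$

The quantity $-\ln Q(t)$ is the entropy of the conditioned law relative to the original product law. It is at least the sum of the relative entropies of the entries. Bound each diagonal term using its mean and each off-diagonal term using its second moment. Jensen's inequality within each row then gives
$$-\ln Q(t)\ge\frac\beta4\sum_v\big[d\,m_v^2+d_v\,\psi(\rho_v)\big],\qquad\psi(\rho)=\rho^2-1-2\ln\rho. \tag{29}$$
With $r,\theta$ from (3), we have $\psi'(r)=-4\theta$ and $\psi''\ge2$. Hence
$$m^2+\psi(\rho)\ge4\Phi_0(t)-2\theta(m+2\rho-t)+(m+\theta)^2+(\rho-r)^2.$$
Together with (5), (28) and (29), this proves (6) in case (b). It also forces $m_v\to-\theta$ and $\rho_v\to r$ in mean square over $v$.

Let $\gamma$ be the unconditioned law of $t-M$. Let $\gamma'$ be its law after the off-diagonal entries of $M$ are multiplied by $r$ and the diagonal entries are lowered by $\theta$. The limits just found give $\mathbb E_\pi\ln(d\gamma'/d\gamma)=\beta Nd(\Phi_0(t)+o(1))$, so $\mathrm{KL}(\pi|\gamma')=o(Nd)$. Under $\gamma'$, Wigner's moment argument gives the semicircle on $[0,4r]$. The transportation inequality transfers this limit to $\pi$. It is (7) with $k=1$, and Theorem 2 is proved.

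We add three remarks.

(i) The density (7) is a mixture of the semicircle and the hard-edge Marchenko–Pastur law on $[0,4r]$, with weights $k$ and $1-k$. The inverse square-root singularity found in [3] persists for every $p>0$. It disappears at $p=0$, where the spectrum only shrinks and shifts.

(ii) The bound (4) also holds for any symmetric off-diagonal variance profile with unit row sums and entries at most $1/d$. Let $\Lambda\le1$ be diagonal on $S_v$ with entries $(d\,\mathbb E|M_{vw}|^2)^{1/2}$. Replace $K_v$, $B$ and $x_v$ by $\Lambda K_v\Lambda$, $\Lambda B\Lambda$ and $\Lambda^{-1}x_v$. The inequality $B\le(K_v^{-1}+\eta)^{-1}$ is preserved, and the first term of (15) becomes a weighted average. The rest of the proof is unchanged.

(iii) Periodic band matrices satisfy Theorem 1 but in general neither condition of Theorem 2. We have not determined their exact rate.

Finally, we compare with the known limits. For $p=1$, Eq. (1) gives $r=(t+\sqrt{t^2+12})/6$. Dividing lengths by $\sqrt2$ and setting $z=-t/\sqrt2$ turns (7) into the density of [3], with support of length $\frac23(\sqrt{z^2+6}-z)$. Equation (8) with $k=1/3$ gives their exponent $(\ln3)/4$.

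Near the edge, $u_p(\theta)=2-2\sqrt{p\theta}+O(\theta)$ for $p>0$, whereas $u_0(\theta)=2-2\theta+O(\theta^2)$. Since (9) gives $\Phi_p'(t)=-\theta/2$,
$$\Phi_p(t)\sim\frac{(2-t)^3}{24p}\quad(p>0),\qquad\Phi_0(t)\sim\frac{(2-t)^2}{12}\qquad\text{as }t\uparrow2.$$
For $p>0$ we have $Nd\sim pN^2$, so $p$ cancels and we recover the Tracy–Widom left tail $\exp[-\beta N^2(2-t)^3/24]$. For graphs with few four-cycles, the transition at $t=2$ is of second order instead of third.

---

[1] E. P. Wigner, Ann. Math. **67**, 325 (1958).

[2] C. A. Tracy and H. Widom, Commun. Math. Phys. **159**, 151 (1994); **177**, 727 (1996).

[3] D. S. Dean and S. N. Majumdar, Phys. Rev. Lett. **97**, 160201 (2006); Phys. Rev. E **77**, 041108 (2008).

[4] G. Ben Arous and A. Guionnet, Probab. Theory Relat. Fields **108**, 517 (1997). See also G. Ben Arous, A. Dembo and A. Guionnet, *ibid.* **120**, 1 (2001).

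[5] G. Borot, B. Eynard, S. N. Majumdar and C. Nadal, J. Stat. Mech. P11024 (2011); G. Borot and A. Guionnet, Commun. Math. Phys. **317**, 447 (2013).

[6] S. N. Majumdar and G. Schehr, J. Stat. Mech. P01012 (2014).

[7] S. Wang and Q. Zeng, arXiv:2611.41242.

[8] N. A. Cook, R. Ducatez and A. Guionnet, arXiv:2302.14823.

[9] J. Husson, arXiv:2002.01010; R. Ducatez, A. Guionnet and J. Husson, arXiv:2403.05413.

[10] A. Guionnet, Ann. Inst. H. Poincaré Probab. Statist. **38**, 341 (2002).

[11] F. Augeri, *Large deviations of the empirical spectral measure of supercritical sparse Wigner matrices*, Adv. Math. (2025).

[12] S. Ganguly and K. Nam, arXiv:2102.08364.

[13] J. S. Carter and D. Rossell, arXiv:2605.22640.

[14] F. R. K. Chung, R. L. Graham and R. M. Wilson, Combinatorica **9**, 345 (1989).

[15] H. Wang, Bayesian Anal. **7**, 867 (2012).

[16] P. Biane, Math. Z. **227**, 143 (1998).

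[17] M. Talagrand, Geom. Funct. Anal. **6**, 587 (1996); S. G. Bobkov and M. Ledoux, *ibid.* **10**, 1028 (2000); F. Otto and C. Villani, J. Funct. Anal. **173**, 361 (2000).

[18] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).
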